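\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[british]{babel}
\usepackage{hyperref}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\colim}{colim}

\newcommand*{\KK}{\textup{KK}}
\newcommand*{\K}{\textup K}
\newcommand*{\KU}{\textup{KU}}
\newcommand*{\KKcat}{\mathfrak{KK}}
\newcommand*{\Ecat}{\mathfrak E}
\newcommand*{\Boot}{\mathcal B}
\newcommand*{\Diag}{\mathcal D}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\op}{\textup{op}}
\newcommand*{\cpt}{\textup c}
\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\F}{\mathbb F}
\newcommand*{\one}{\mathbf 1}
\newcommand*{\pt}{\textup{pt}}
\newcommand*{\dn}{\mathord{\downarrow}}
\newcommand*{\up}{\mathord{\uparrow}}
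\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Bootstrap categories and derived equivalence]{Bootstrap Categories of Finite Spaces\\ and Derived Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare two equivalence relations on finite \(T_0\)-spaces: equivalence of their bootstrap categories in ideal-related Kasparov theory, and derived equivalence of their incidence algebras. We show that neither implies the other. The proof uses a rigidity theorem for the bootstrap category and a new invariant of it, the \(\K\)-theory of certain spaces of loops in the order complex.
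\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A finite \(T_0\)-space~\(X\) is the same as a finite partially ordered set, and it gives rise to two triangulated categories. One is the derived category of the incidence algebra of~\(X\). The other is the bootstrap category \(\Boot(X)\) in the Kasparov category of \(\Cst\)-algebras over~\(X\), defined by Ralf Meyer and Ryszard Nest in~\cite{MN:bootstrap}. By their work and the classification theorem of Eberhard Kirchberg \cite{Kirchberg,Gabe}, the isomorphism classes in \(\Boot(X)\) correspond to the separable, nuclear, stable, purely infinite \(\Cst\)-algebras with primitive ideal space~\(X\) whose simple subquotients satisfy the Universal Coefficient Theorem. An equivalence \(\Boot(X)\simeq\Boot(Y)\) therefore transfers the classification problem from one ideal lattice to another.

The known equivalences of this kind run parallel to derived equivalences. Rasmus Bentmann and Manuel K\"ohler~\cite{BK} proved a Universal Coefficient Theorem for all orientations of a Dynkin diagram of type~A by reduction to the totally ordered case. Sefi Ladkani~\cite{Ladkani:universal} constructed a large family of derived equivalences between partially ordered sets that are independent of the coefficients. Nanami Hashimoto~\cite{Hashimoto} has recently built \(\Cst\)-algebraic reflection functors modelled on these. They show, for instance, that all orientations of a tree have equivalent bootstrap categories; for diagrams in stable homotopy theories, the corresponding result is due to Moritz Groth and Jan \v S\v tov\'\i\v cek~\cite{GS}. This raises the question whether \(\Boot(X)\) depends only on the derived category of~\(X\), and whether it determines that category. As far as we know, both questions have been open.

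Here we answer both in the negative. There are finite connected \(T_0\)-spaces that are derived equivalent over every commutative ring but whose bootstrap categories are not equivalent as triangulated categories (Theorem~\ref{the:first}). And there are finite connected \(T_0\)-spaces with equivalent bootstrap categories that are not derived equivalent over any non-zero commutative ring (Theorem~\ref{the:second}).

\smallskip

The main difficulty is to exclude \emph{all} equivalences between two triangulated categories, because we do not know their autoequivalences. In Section~\ref{sec:diagrams}, we recall Bentmann's description~\cite{Bentmann} of \(\Boot(X)\) by diagrams of \(\KU\)-module spectra, and we prove a rigidity theorem: if \(\Boot(X)\) and \(\Boot(Y)\) are equivalent as triangulated categories, then the underlying \(\infty\)-categories are equivalent over~\(\KU\). This makes the methods of Morita theory available.

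In Section~\ref{sec:invariant}, we attach to~\(X\) a sequence of locally compact spaces \(\Omega_k(X)\) and identify their homology with the traces of the powers of the Serre functor. Hence the \(\K\)-theory of \(\Omega_k(X)\) is an invariant of \(\Boot(X)\), and its cohomology is a derived invariant. Such twisted Hochschild groups are familiar derived invariants in algebraic geometry (see~\cite{Orlov}). Our spaces are cut out by the same two functions on the order complex that Meyer and Nest use in~\cite{MN:filtrated} to compute the natural transformations of filtrated \(\K\)-theory.

Both pairs of examples come from one construction, which is described in Section~\ref{sec:construction}. Its input is a triangulated closed manifold~\(N\). We attach cone points to the set of faces of~\(N\), either from above or from below. Poincar\'e duality on~\(N\) relates the two resulting spaces, provided \(N\) is orientable for the coefficients in question. Over a commutative ring, this equivalence is a variant of Ladkani's for triangular matrix rings~\cite{Ladkani:triangular}.

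Section~\ref{sec:computation} computes the leading term of our invariant for these spaces when the number of cone points is large. In Section~\ref{sec:examples}, we choose~\(N\). An oriented manifold without \(\textup{spin}^c\)-structure gives the first counterexample. A manifold whose components have different even dimensions gives the second, because Bott periodicity hides the difference. We make no attempt to minimise the number of points.

\smallskip

We order a finite \(T_0\)-space by \(x\le y\) if \(x\in\overline{\{y\}}\). We write \(\dn x\defeq\{y\mid y\le x\}\) and \(\up x\defeq\{y\mid y\ge x\}\); the latter is the minimal open neighbourhood of~\(x\). The \(\K\)-theory \(\K^*(W)\) of a locally compact space always has compact supports.

\section{Diagrams of module spectra}
\label{sec:diagrams}

Throughout this article, \(R\) denotes either the complex \(\K\)-theory spectrum~\(\KU\) or the Eilenberg--Mac\,Lane spectrum of a non-zero commutative ring~\(\Lambda\), which we also denote by~\(\Lambda\). We use the language of stable \(\infty\)-categories~\cite{Lurie}. All limits, colimits and coends are homotopical.

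\subsection{Morita theory}

For a finite partially ordered set~\(X\), let
\[
\Diag(X;R)\defeq\Fun(X^\op,\Mod_R).
\]
We write \(\hom(A,B)\) for the \(R\)-module of maps in this category and \(M^\vee\) for the dual of an \(R\)-module~\(M\). For a convex subset \(D\subseteq X\), let \(R_D\) be the diagram that is constant with value~\(R\) on~\(D\) and zero elsewhere. The diagrams \(P_x\defeq R_{\dn x}\) satisfy \(\hom(P_x,A)\simeq A(x)\), and they form a set of compact generators. If \(D\) is a down-set, then \(R_D\simeq\colim_{x\in D}P_x\). In particular, the constant diagram \(\one_X\defeq R_X\) is compact.

\begin{definition}
We call \(X\) and~\(Y\) \emph{\(R\)-equivalent} if there is an \(R\)-linear equivalence of \(\infty\)-categories \(\Diag(X;R)\simeq\Diag(Y;R)\).
\end{definition}

The following criterion is a standard part of Morita theory (compare~\cite{SS}).

\begin{lemma}
\label{lem:morita}
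Let \(Q\colon X\to\Diag(Y;R)\) be a functor whose values \(Q_x\) form a set of compact generators. Assume that \(\hom(Q_x,Q_y)\) vanishes for \(x\not\le y\) and is freely generated by \(Q(x\le y)\) for \(x\le y\). Then \(X\) and~\(Y\) are \(R\)-equivalent.
\end{lemma}

\begin{proof}
The functor~\(Q\) extends to an \(R\)-linear, colimit-preserving functor on \(\Diag(X;R)\) that maps \(P_x\) to~\(Q_x\). By assumption, the extension is fully faithful on the generators and maps them to compact objects. So it is fully faithful. Its image is a localising subcategory that contains a set of generators.
\end{proof}

The homotopy category of \(\Diag(X;\Lambda)\) is the derived category of the incidence algebra \(\Lambda X\). As usual, \(X\) and~\(Y\) are \emph{derived equivalent over~\(\Lambda\)} if the categories of perfect complexes over \(\Lambda X\) and \(\Lambda Y\) are equivalent as \(\Lambda\)-linear triangulated categories.

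\subsection{The bootstrap category}

Let \(\KKcat(X)\) be the Kasparov category of separable \(\Cst\)-algebras over~\(X\). For \(x\in X\), let \(i_x\C\) be the algebra~\(\C\) placed at the point~\(x\). The bootstrap category \(\Boot(X)\) is the smallest triangulated subcategory of \(\KKcat(X)\) that contains all \(i_x\C\) and is closed under countable direct sums \cite[Definition~4.11]{MN:bootstrap}. By \cite[Proposition~3.13]{MN:bootstrap}, evaluation at the class of the unit gives
\begin{equation}
\label{eq:represent}
\KK_*(X;i_x\C,A)\cong\K_*\bigl(A(\up x)\bigr).
\end{equation}

Bentmann~\cite{Bentmann} constructs an exact functor \(\mathbf K^X\) from the \(E\)-theory category \(\Ecat(X)\) of~\cite{DM} to the homotopy category of \(\Diag(X;\KU)\), together with a natural isomorphism of diagrams of groups
\begin{equation}
\label{eq:Bentmann}
\pi_*\bigl(\mathbf K^X(A)(x)\bigr)\cong\K_*\bigl(A(\up x)\bigr),
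\qquad x\in X.
\end{equation}
(See~\cite{Bunke} for an \(\infty\)-categorical treatment.) We compose it with the canonical exact functor \(\KKcat(X)\to\Ecat(X)\). The next proposition is essentially contained in~\cite{Bentmann}, where the \(E\)-theoretic bootstrap category is treated.

\begin{proposition}
\label{pro:model}
The functor \(\mathbf K^X\) identifies \(\Boot(X)\) with the smallest triangulated subcategory of the homotopy category of \(\Diag(X;\KU)\) that contains the compact objects and is closed under countable direct sums. An object \(A\) of \(\Boot(X)\) is mapped to a compact object if and only if \(\KK_*(X;A,-)\) commutes with countable direct sums in \(\Boot(X)\).
\end{proposition}

\begin{proof}
Equation~\eqref{eq:Bentmann} shows that \(\mathbf K^X\) preserves countable direct sums and that \(\mathbf K^X(i_x\C)\simeq P_x\). By~\eqref{eq:represent}, it is bijective on morphisms out of the objects \(i_x\C\) and their suspensions. Hence it is fully faithful on \(\Boot(X)\). The image is generated by the~\(P_x\) under cones and countable sums. It contains all compact objects because idempotents split by mapping telescopes.

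An object in the image has countable homotopy groups. So it is the telescope of a sequence of compact objects. If maps out of it commute with countable sums, then its identity map factors through a term of this sequence, so that it is compact. The converse is clear.
\end{proof}

\subsection{Rigidity}

A triangulated equivalence carries no coherence data. We now recover such data from the image of the constant diagram. We use the word ``rigid'' in the sense of Stefan Schwede~\cite{Schwede}: we produce some coherent equivalence and do not claim that it lifts the given one.

\begin{theorem}
\label{the:rigid}
Let \(X\) and~\(Y\) be finite \(T_0\)-spaces.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The triangulated categories \(\Boot(X)\) and \(\Boot(Y)\) are equivalent if and only if \(X\) and~\(Y\) are \(\KU\)-equivalent.
\item The spaces \(X\) and~\(Y\) are derived equivalent over~\(\Lambda\) if and only if they are \(\Lambda\)-equivalent.
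\end{enumerate}
\end{theorem}

\begin{proof}
An \(R\)-equivalence preserves compact objects and direct sums. Together with Proposition~\ref{pro:model}, this proves the ``if'' parts.

For the converse, we are given in both cases an exact, \(\pi_0R\)-linear equivalence~\(\Phi\) between the homotopy categories of compact objects in \(\Diag(X;R)\) and \(\Diag(Y;R)\). In case~(a), this follows from the last sentence of Proposition~\ref{pro:model}. Let \(e_x\colon P_x\to\one_X\) be the canonical map. Put \(Q_x\defeq\Phi(P_x)\) and \(C\defeq\Phi(\one_X)\), and choose maps \(f_x\colon Q_x\to C\) that represent \(\Phi(e_x)\).

We view the maps~\(f_x\) as objects of the slice \(\infty\)-category \(\Diag(Y;R)_{/C}\). The space of maps from \(f_x\) to~\(f_y\) is the homotopy fibre over~\(f_x\) of
\[
(f_y)_*\colon\Map(Q_x,Q_y)\to\Map(Q_x,C).
\]
If \(x\le y\), then \((e_y)_*\colon\hom(P_x,P_y)\to\hom(P_x,\one_X)\) is an equivalence. This is a statement about graded morphism groups, so that \(\Phi\) preserves it. Hence the fibre is contractible. If \(x\not\le y\), then \(\hom(Q_x,Q_y)=0\), whereas \(f_x\) is not null-homotopic. Hence the fibre is empty.

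Thus the full subcategory of the slice spanned by the~\(f_x\) is equivalent to the partially ordered set~\(X\). Forgetting the maps to~\(C\) gives a functor \(Q\colon X\to\Diag(Y;R)\). For \(x\le y\), the class of \(Q(x\le y)\) is the image under~\(\Phi\) of the canonical map \(P_x\to P_y\), because both have the same composite with~\(f_y\). So the associated \(R\)-module map
\[
R\to\hom(Q_x,Q_y)
\]
is bijective on~\(\pi_0\). If \(R=\Lambda\), the other homotopy groups of both sides vanish. If \(R=\KU\), the odd groups vanish and the map commutes with Bott periodicity. Hence it is an equivalence in both cases. The objects~\(Q_x\) are compact generators because \(\Phi\) is an exact equivalence. Now apply Lemma~\ref{lem:morita}.
\end{proof}

\section{An invariant of the bootstrap category}
\label{sec:invariant}

\subsection{Spaces of loops}

Let \(|X|\) be the order complex of~\(X\), whose simplices are the chains in~\(X\). The \emph{carrier} of \(t\in|X|\) is the chain whose open simplex contains~\(t\). Let \(m(t)\) and \(M(t)\) be its least and greatest element. The carrier of a point~\(t'\) close to~\(t\) contains that of~\(t\), so that
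\begin{equation}
\label{eq:semicontinuous}
m(t')\le m(t),\qquad M(t')\ge M(t).
\end{equation}
The homeomorphism \(|X\times Y|\cong|X|\times|Y|\) is compatible with \(m\) and~\(M\).

\begin{definition}
For \(k\ge1\), let
\[
\Omega_k(X)\defeq
\bigl\{(t_i)_{i\in\Z/k}\in|X|^k \bigm| m(t_{i+1})\le M(t_i)\text{ for all }i\in\Z/k\bigr\}.
\]
We call its points \emph{loops}.
\end{definition}

This is an open subset of \(|X|^k=|X^k|\) by~\eqref{eq:semicontinuous}, and it is a union of open simplices.

\begin{example}
We have \(\Omega_1(X)=|X|\). A loop cannot change between components of~\(X\), so that \(\Omega_k(X\sqcup Y)=\Omega_k(X)\sqcup\Omega_k(Y)\).
\end{example}

\subsection{Traces of the Serre functor}

An \(R\)-linear, colimit-preserving functor \(G\colon\Diag(X;R)\to\Diag(Y;R)\) is determined by its kernel \(G(y,x)\defeq G(P_x)(y)\), which is a functor on \(Y^\op\times X\). Composition and trace are given by coends:
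\[
(G'G)(z,x)\simeq\int^{y}G'(z,y)\otimes_R G(y,x),
\qquad
\tr G\defeq\int^{x}G(x,x),
\]
the latter if \(X=Y\). The Fubini theorem for coends gives \(\tr(GG')\simeq\tr(G'G)\). Hence the trace is invariant under conjugation by \(R\)-linear equivalences.

The \emph{Serre functor} \(\nu_X\) is the endofunctor of \(\Diag(X;R)\) with kernel
\[
\nu_X(x,y)\defeq\hom(P_y,P_x)^\vee.
\]
For compact \(A\) and~\(B\), there is a natural equivalence \(\hom(B,\nu_XA)\simeq\hom(A,B)^\vee\), because both sides are exact and \(R\)-linear in each variable and agree on the generators. This characterises~\(\nu_X\). Therefore, any \(R\)-linear equivalence \(\Diag(X;R)\simeq\Diag(Y;R)\) conjugates \(\nu_X\) to~\(\nu_Y\).

\begin{proposition}
\label{pro:trace}
Let \(\Omega_k(X)^+\) be the one-point compactification, based at infinity. Then \(\tr(\nu_X^k)\simeq R\otimes\Sigma^\infty\Omega_k(X)^+\).
\end{proposition}

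\begin{proof}
The kernel of~\(\nu_X\) is constant with value~\(R\) on the down-set \(\{(x,y)\mid y\le x\}\) of \(X^\op\times X\), and it vanishes elsewhere. A functor that vanishes outside a down-set is the right Kan extension of its restriction. Hence the kernel is equivalent to \(R\otimes\Sigma^\infty s\), where \(s\) is the functor to pointed sets with \(s(x,y)=S^0\) for \(y\le x\) and \(s(x,y)=*\) otherwise; its structure maps are identities or collapse maps.

So \(\tr(\nu_X^k)\) is the coend over \((x_i)\in X^k\) of \(R\otimes\Sigma^\infty\bigwedge_{i\in\Z/k}s(x_i,x_{i+1})\). We compute it by the bar construction, first in pointed spaces. The result is a pointed simplicial set whose \(n\)-simplices, apart from the base point, are the chains \(x^0\le\dotsb\le x^n\) in~\(X^k\) with
\[
x^0_{i+1}\le x^n_i\qquad\text{for all \(i\in\Z/k\).}
\]
The chains that violate this condition form a simplicial subset of the nerve of~\(X^k\), and our simplicial set is the quotient by it. The realisation of this subset is \(|X|^k\setminus\Omega_k(X)\). Thus the quotient realises to \(\Omega_k(X)^+\).
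\end{proof}

\begin{corollary}
\label{cor:invariant}
If \(\Boot(X)\) and \(\Boot(Y)\) are equivalent as triangulated categories, then
\[
\K^j\bigl(\Omega_k(X)\bigr)\cong\K^j\bigl(\Omega_k(Y)\bigr)
\qquad\text{for all \(k\ge1\), \(j\in\Z/2\).}
\]
If \(X\) and~\(Y\) are derived equivalent over~\(\Lambda\), then \(H^j_\cpt(\Omega_k(X);\Lambda)\cong H^j_\cpt(\Omega_k(Y);\Lambda)\) as \(\Lambda\)-modules for all \(k\ge1\), \(j\in\Z\).
\end{corollary}

\begin{proof}
By Theorem~\ref{the:rigid}, the spaces are \(R\)-equivalent for \(R=\KU\) or \(R=\Lambda\), respectively. So the \(R\)-modules \(\tr(\nu_X^k)\) and \(\tr(\nu_Y^k)\) are equivalent. Apply Proposition~\ref{pro:trace} and take duals.
\end{proof}

\section{Two finite spaces attached to a manifold}
\label{sec:construction}

Let \(N\) be a non-empty, closed, oriented, smooth manifold. Its components may have different dimensions. Fix a smooth triangulation, and let \(F\) be the set of its non-empty simplices, ordered by inclusion. Then \(|F|\) is the barycentric subdivision, and we identify it with~\(N\).

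\subsection{The dualising diagram}

For \(\sigma\in F\), let
\[
O_\sigma\defeq\{s\in N\mid m(s)\le\sigma\},
\qquad
O^\sigma\defeq\{s\in N\mid M(s)\ge\sigma\}.
\]
These open sets consist of the points whose carrier meets \(\dn\sigma\) or \(\up\sigma\), respectively. Scaling the other barycentric coordinates to zero deforms them onto the cones \(|\dn\sigma|\) and \(|\up\sigma|\). So they are contractible.

We shall use the following consequence of Poincar\'e duality. If \(O\) is a contractible open subset of an oriented \(d\)-manifold, then \(H^*_\cpt(O;\Z)\) is~\(\Z\) in degree~\(d\) and zero otherwise. An inclusion of two such subsets induces an isomorphism that matches their orientation classes.

Define a functor \(\omega\colon F\to\Mod_R\) by
\[
\omega(\sigma)\defeq\hom_{\Diag(F;R)}(\one_F,P_\sigma).
\]

\begin{lemma}
\label{lem:omega}
The functor~\(\omega\) is equivalent to a constant functor whose value is a shift of~\(R\) in the following two cases:
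\begin{enumerate}[label=\textup{(\alph*)}]
\item \(R=\Lambda\) and \(N\) is connected;
\item \(R=\KU\) and \(N=\pt\sqcup S^2\).
\end{enumerate}
\end{lemma}

\begin{proof}
The cofibre of \(P_\sigma\to\one_F\) is \(R_V\) for the up-set \(V\defeq F\setminus\dn\sigma\). The limit of \(R_V\) is the \(R\)-module of cochains on \(|V|=N\setminus O_\sigma\). Hence \(\omega(\sigma)\) is the \(R\)-module of compactly supported cochains on~\(O_\sigma\), naturally in~\(\sigma\).

In case~(a), the cohomology of \(\omega(\sigma)\) is concentrated in degree \(\dim N\), and the orientation identifies it with~\(\Lambda\), naturally in~\(\sigma\). A diagram concentrated in one degree is determined by its cohomology.

In case~(b), each \(O_\sigma^+\) is a finite complex with the integral homology of \(S^0\) or~\(S^2\), and the structure maps are homology equivalences. So \(\omega\) inverts all arrows, and \(\omega(\sigma)\simeq\KU\) for all~\(\sigma\) by Bott periodicity. Hence \(\omega\) is classified by a map \(N\to B\textup{GL}_1(\KU)\). The target is connected and has \(\pi_2=\pi_1(\KU)=0\). So this map is null-homotopic.
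\end{proof}

\subsection{The construction}

Order \(\{0,1,2\}\) by \(0<1\) and \(2<1\), with \(0\) and~\(2\) incomparable. Fix \(p,q\ge1\). Let \(L\) be obtained from the product \(F\times\{0,1,2\}\) by adding maximal points \(b_1,\dotsc,b_q\), each of which lies above exactly the elements of \(F\times\{2\}\). Then
\[
D\defeq F\times\{0\},\qquad D'\defeq F\times\{0,1\}
\]
are a down-set and an up-set in~\(L\), respectively.

\begin{definition}
\label{def:XY}
Let \(X_{p,q}\) be obtained from~\(L\) by adding maximal points \(a_1,\dotsc,a_p\), each above exactly the elements of~\(D\). Let \(Y_{p,q}\) be obtained from~\(L\) by adding minimal points \(a_1,\dotsc,a_p\), each below exactly the elements of~\(D'\). We call the points \(a_i\) and~\(b_j\) \emph{poles}.
\end{definition}

Schematically,
\begin{alignat*}{2}
X_{p,q}&\colon\qquad& a_i&>F\times\{0\}<F\times\{1\}>F\times\{2\}<b_j,\\
Y_{p,q}&\colon\qquad& a_i&<F\times\{0\}<F\times\{1\}>F\times\{2\}<b_j.
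\end{alignat*}
Both spaces are connected. If \(N\) is a point, they are two orientations of the same tree.

\begin{proposition}
\label{pro:flip}
In both cases of Lemma~\textup{\ref{lem:omega}}, the spaces \(X_{p,q}\) and \(Y_{p,q}\) are \(R\)-equivalent for all \(p,q\ge1\).
\end{proposition}

\begin{proof}
We work in \(\Diag(X_{p,q};R)\). Let \(S_i\defeq R_{\{a_i\}}\), so that there are cofibre sequences
\begin{equation}
\label{eq:simple}
R_D\to P_{a_i}\to S_i.
\end{equation}
Since \(R_D=\colim_{x\in D}P_x\), the objects~\(S_i\) and \(P_x\) for \(x\in L\) form a set of compact generators. We have \(\hom(P_x,S_i)=S_i(x)=0\) for \(x\in L\), and hence \(\hom(R_D,S_i)=0\). So~\eqref{eq:simple} shows that \(\hom(S_i,S_j)\) vanishes for \(i\ne j\) and is freely generated by the identity for \(i=j\).

For \(x\in L\), we have \(\hom(P_{a_i},P_x)=0\). Thus
\[
\hom(S_i,P_x)\simeq\Sigma^{-1}\hom(R_D,P_x)
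\simeq\Sigma^{-1}\hom_{\Diag(D;R)}(\one_D,P_x|_D),
\]
naturally in~\(x\). If \(x\notin D'\), then \(P_x|_D=0\). If \(x\) is \((\sigma,0)\) or \((\sigma,1)\), then \(P_x|_D\) is \(P_\sigma\) under the identification \(D\cong F\). Hence the functor \(x\mapsto\hom(S_i,P_x)\) vanishes outside~\(D'\), and on~\(D'\) it is the pull-back of \(\Sigma^{-1}\omega\) along the projection \(D'\to F\).

By Lemma~\ref{lem:omega}, there is a shift~\(Q_{a_i}\) of~\(S_i\) such that \(x\mapsto\hom(Q_{a_i},P_x)\) is equivalent to the constant functor~\(R\) on~\(D'\). The unit of~\(R\) then defines a point in \(\lim_{x\in D'}\Map(Q_{a_i},P_x)\). This is a cone with vertex~\(Q_{a_i}\) over the diagram \((P_x)_{x\in D'}\), and each of its maps freely generates \(\hom(Q_{a_i},P_x)\).

The nerve of \(Y_{p,q}\) is obtained from the nerve of~\(L\) by attaching \(p\)~cones along the nerve of~\(D'\). So our cones extend \(x\mapsto P_x\) to a functor \(Y_{p,q}\to\Diag(X_{p,q};R)\). We have verified all hypotheses of Lemma~\ref{lem:morita} for it.
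\end{proof}

\section{Loops of length four}
\label{sec:computation}

We are going to compare \(\Omega_4(X_{p,q})\) and \(\Omega_4(Y_{p,q})\). The shortest loops that visit both kinds of poles will account for the difference. We call a locally compact space \emph{acyclic} if its \(\K\)-theory and its compactly supported cohomology vanish. Any product with the half-open interval \((0,1]\) is acyclic.

\subsection{Neighbourhoods of the diagonal}

The following open subsets of \(N^2\) and~\(N^3\) will appear:
\begin{align*}
E_2&\defeq\{(s_1,s_2)\mid m(s_2)\le M(s_1)\},\\
E_3&\defeq\{(s_1,s_2,s_3)\mid m(s_2)\le M(s_1),\ m(s_3)\le M(s_2)\}.
\end{align*}

\begin{lemma}
\label{lem:E}
There are open embeddings \(TN\to E_2\) and \(TN\oplus TN\to E_3\) with acyclic complements.
\end{lemma}

\begin{proof}
Choose a Riemannian metric on~\(N\). Since \(E_2\) is a neighbourhood of the diagonal, there is \(\varepsilon>0\) below the injectivity radius such that \(E_2\) contains all pairs at distance less than~\(\varepsilon\). Let \(E_j'\subseteq E_j\) consist of the tuples whose consecutive entries have distance less than~\(\varepsilon\). Project \(E_2\) to the coordinate~\(s_1\) and \(E_3\) to the coordinate~\(s_2\). The exponential map identifies \(E_2'\) and~\(E_3'\) with \(TN\) and \(TN\oplus TN\).

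The fibres of \(E_2\) and~\(E_3\) over \(s\in N\) are \(O_{M(s)}\) and \(O^{m(s)}\times O_{M(s)}\). Those of \(E_2'\) and~\(E_3'\) are a ball and a product of two balls. All of them are contractible open subsets of \(N\) or~\(N^2\). So the inclusion \(E_j'\subseteq E_j\) induces an isomorphism on the compactly supported integral cohomology of each fibre. By the Leray spectral sequence with compact supports, it does so on the total spaces. Thus \(E_j\setminus E_j'\) has no compactly supported cohomology. Being finite-dimensional, it has no \(\K\)-theory either.
\end{proof}

\subsection{A stratification}

Let \(Z\) be \(X_{p,q}\) or \(Y_{p,q}\). Collapsing \(F\) to a point gives an order-preserving map from~\(Z\) onto a partially ordered set
\[
\bar Z=\{a_1,\dotsc,a_p,0,1,2,b_1,\dotsc,b_q\}.
\]
The \emph{type} of \(t\in|Z|\) is the pair \((\bar m(t),\bar M(t))\) of images of \(m(t)\) and \(M(t)\) in~\(\bar Z\). The type of a loop is the tuple of the types of its four entries. A \emph{stratum} of \(\Omega_4(Z)\) is the set of all loops of a given type.

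Choose a strictly increasing function \(h\colon\bar Z\to\Z\), and define the \emph{rank} of a loop as \(\sum_i h(\bar M(t_i))-h(\bar m(t_i))\). By~\eqref{eq:semicontinuous}, a loop close to a given one has either the same type or a strictly greater rank. Hence the loops of rank at least~\(r\) form an open set, and the loops of rank~\(r\) form a topological disjoint union of strata.

A loop \emph{visits} a pole if the pole lies in the carrier of one of its entries. This depends only on the type because poles are minimal or maximal. We call a loop or a stratum \emph{mixed} if it visits some~\(a_i\) and some~\(b_j\).

\begin{lemma}
\label{lem:strata}
Up to rotation, the mixed strata are as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For \(Z=X_{p,q}\), they have the types \(\bigl((0,a_i),(0,1),(2,b_j),(2,1)\bigr)\). Each is homeomorphic to \(\R^4\times E_2\times E_2\).
\item For \(Z=Y_{p,q}\), those that are not acyclic are among the strata of the types \(\bigl((a_i,0),(0,1),(2,b_j),(2,1)\bigr)\). Each of the latter is homeomorphic to \(\R^4\times E_3\times N\).
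\end{enumerate}
\end{lemma}

\begin{proof}
First consider the points \(t\in|Y_{p,q}|\) of type \((a_i,1)\). They lie in the cone with vertex~\(a_i\) over \(|D'|=N\times[0,1]\), and they are parametrised by
\[
(\lambda,s,u)\in(0,1)\times N\times(0,1],
\]
where \(\lambda\) is the cone coordinate. We have \(m(t)=a_i\) and \(M(t)=(M(s),1)\). Neither depends on~\(u\). So a stratum with an entry of this type has a direct factor \((0,1]\) and is acyclic. We exclude such strata from now on.

Now let \(Z\) be either space. Call \(t\in|Z|\) \emph{left} if \(\bar m(t)\in\{0,a_1,\dotsc,a_p\}\) and \emph{right} if \(\bar m(t)\in\{2,b_1,\dotsc,b_q\}\). Suppose that the entry~\(t_n\) of a loop is left and that \(t_{n+1}\) is not. Then \(m(t_{n+1})\le M(t_n)\) forces \(\bar M(t_n)=1\), so that \(t_n\) has type \((0,1)\). Similarly, if \(t_n\) is right and \(t_{n+1}\) is not, then \(t_n\) has type \((2,1)\).

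An entry whose carrier contains~\(a_i\) is left, and one whose carrier contains~\(b_j\) is right. Hence a mixed loop has, in this cyclic order, an entry involving some~\(a_i\), an entry of type \((0,1)\), an entry involving some~\(b_j\), and an entry of type \((2,1)\). These are all four entries. After a rotation, they are \(t_1,\dotsc,t_4\). The entry~\(t_3\) has type \((2,b_j)\) because \(\bar m(t_3)\le1\). In \(X_{p,q}\), the entry~\(t_1\) has type \((0,a_i)\) because \(\bar m(t_1)\le1\). In \(Y_{p,q}\), it has type \((a_i,0)\) because \(\bar M(t_1)\ge0\) and the type \((a_i,1)\) is excluded.

For each of these types, the points~\(t_n\) of that type are parametrised by \(s_n\in N\) and a coordinate in an open interval. Whenever \(m(t_n)\) or \(M(t_n)\) is not a pole, its component in~\(F\) is \(m(s_n)\) or \(M(s_n)\), respectively. The four conditions that define a loop become the following, where a dash means that the condition always holds:
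\[
\begin{array}{c|c|c}
&X_{p,q}&Y_{p,q}\\\hline
m(t_2)\le M(t_1)&\text{---}&m(s_2)\le M(s_1)\\
m(t_3)\le M(t_2)&m(s_3)\le M(s_2)&m(s_3)\le M(s_2)\\
m(t_4)\le M(t_3)&\text{---}&\text{---}\\
m(t_1)\le M(t_4)&m(s_1)\le M(s_4)&\text{---}
\end{array}
\]
The two columns describe \(E_2\times E_2\) and \(E_3\times N\).
\end{proof}

\subsection{The leading term}

For a locally compact space~\(W\) with finitely generated \(\K\)-theory and cohomology, let \(\delta(W)\) be one of the numbers
\begin{equation}
\label{eq:delta}
\dim_{\F_2}\bigl(\K^1(W)\otimes\F_2\bigr)
\qquad\text{or}\qquad
\dim_\Lambda H^4_\cpt(W;\Lambda)\quad\text{for a field~\(\Lambda\).}
\end{equation}
The function~\(\delta\) is additive for disjoint unions. It does not change if we remove an acyclic open or closed subset.

\begin{lemma}
\label{lem:error}
Let \(W\) be a locally closed union of open simplices in a finite simplicial complex. Let \(W_0\subseteq W\) be a closed subset that consists of at most~\(c\) open simplices. Then \(\delta(W_0)\le c\) and \(\lvert\delta(W)-\delta(W\setminus W_0)\rvert\le2c\).
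\end{lemma}

\begin{proof}
By induction on the number of simplices, each \(\K\)-group or cohomology group of~\(W_0\) is generated by at most~\(c\) elements. So the map \(G\to H\) between the relevant groups of \(W\setminus W_0\) and~\(W\) has kernel and cokernel generated by at most~\(c\) elements. This suffices for cohomology with field coefficients. For \(\K\)-theory, let \(I\) be the image. The exact sequences for \(-\otimes\F_2\) and \(\Tor(-,\F_2)\) show that \(\dim(I\otimes\F_2)\) differs by at most~\(c\) from both \(\dim(G\otimes\F_2)\) and \(\dim(H\otimes\F_2)\).
\end{proof}

\begin{proposition}
\label{pro:leading}
There are \(p,q\ge1\), depending only on the triangulated manifold~\(N\), with the following property. For each function~\(\delta\) as in~\eqref{eq:delta} with
\[
\delta(\R^4\times E_2\times E_2)\ne\delta(\R^4\times E_3\times N),
\]
we have \(\delta\bigl(\Omega_4(X_{p,q})\bigr)\ne\delta\bigl(\Omega_4(Y_{p,q})\bigr)\).
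\end{proposition}

\begin{proof}
Let \(Z\) be \(X_{p,q}\) or \(Y_{p,q}\). We partition \(\Omega_4(Z)\) according to the set of poles that a loop visits:
\begin{itemize}
\item \(W_0\): at most one pole;
\item \(W_a\): at least two poles, all among the~\(a_i\);
\item \(W_b\): at least two poles, all among the~\(b_j\);
\item \(W_{ij}\): exactly the poles \(a_i\) and~\(b_j\);
\item \(W_3\): mixed loops that visit at least three poles.
\end{itemize}
A loop close to a given one visits at least the same poles. Hence \(W_0\) is closed and \(W_3\) is open. For the same reason, each of the remaining pieces is open in the complement of \(W_0\cup W_3\). So this complement is their topological disjoint union.

We filter \(W_3\) and~\(W_{ij}\) by rank. All strata in~\(W_3\) are acyclic by Lemma~\ref{lem:strata}, so that \(W_3\) is acyclic. In~\(W_{ij}\), all strata are acyclic except possibly for four rotations of a single stratum, and these have the same rank. Therefore, \(\delta(W_{ij})=4\gamma_Z\), where
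\[
\gamma_X\defeq\delta(\R^4\times E_2\times E_2),\qquad
\gamma_Y\defeq\delta(\R^4\times E_3\times N).
\]
It follows that
\[
\delta\bigl(\Omega_4(Z)\setminus W_0\bigr)=\delta(W_a)+\delta(W_b)+4pq\,\gamma_Z.
\]

The space~\(W_b\) lies in \(\Omega_4(L)\) and is the same for both choices of~\(Z\). The space~\(W_a\) does not depend on~\(q\). So \(\delta(W_a)\) is bounded by its number of simplices, which is at most some number \(c(p)\) for both choices of~\(Z\). Finally, the number of simplices in \(|Z^4|\) that involve no pole, or exactly one given pole, does not depend on \(p\) and~\(q\). So \(W_0\) consists of at most \(c_0(p+q)\) open simplices for a constant~\(c_0\). Neither \(c(p)\) nor~\(c_0\) depends on~\(\delta\).

If \(\gamma_X\ne\gamma_Y\), then Lemma~\ref{lem:error} now gives
\[
\bigl\lvert\delta\bigl(\Omega_4(X_{p,q})\bigr)-\delta\bigl(\Omega_4(Y_{p,q})\bigr)\bigr\rvert
\ge4pq-4c_0(p+q)-c(p).
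\]
The right hand side is positive if we choose first \(p>c_0\) and then \(q\) sufficiently large.
\end{proof}

\section{The counterexamples}
\label{sec:examples}

\subsection{Derived equivalent spaces with different bootstrap categories}

We need an oriented manifold for which the Thom isomorphism in \(\K\)-theory fails in a way that is visible in the \(\K\)-groups. We build it from the Wu manifold \(\textup{SU}(3)/\textup{SO}(3)\). This is a simply connected closed \(5\)-manifold with \(H_2\cong\Z/2\), \(H_3=0\) and \(w_3\ne0\) (see~\cite{Barden}). In particular, its integral Stiefel--Whitney class \(\beta w_2\) is non-zero, where \(\beta\) is the Bockstein homomorphism.

\begin{lemma}
\label{lem:six}
There is a closed, connected, oriented, smooth \(6\)-manifold~\(N\) such that \(\K^1(TN\times TN)\) has at most two elements, whereas \(\K^1(N\times N)\) is a finite group that contains \((\Z/2)^4\).
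\end{lemma}

\begin{proof}
Remove an open disc from the Wu manifold, multiply by the closed \(2\)-disc, and smooth the corners. This gives a compact oriented \(7\)-manifold~\(V\). Its reduced integral homology is \(\Z/2\) in degree~\(2\), and its reduced cohomology is \(\Z/2\) in degree~\(3\), generated by \(\beta w_2(V)\). Let \(N\defeq\partial V\). Lefschetz duality \(H^j(V,N)\cong H_{7-j}(V)\) and the exact sequence of the pair give
\[
H^j(N;\Z)=\Z,\ 0,\ 0,\ \Z/2,\ \Z/2,\ 0,\ \Z
\qquad\text{for \(j=0,\dotsc,6\).}
\]
They also show that \(H^3(V)\to H^3(N)\) is bijective. Since \(TN\) is stably isomorphic to \(TV|_N\), the class \(\beta w_2(N)\) generates \(H^3(N)\).

Consider the Atiyah--Hirzebruch spectral sequence for~\(N\). The only group of odd degree is~\(H^3\). It is not hit from~\(H^0\) because the unit survives, and it maps trivially to the torsion-free group~\(H^6\). So \(\K^1(N)\cong\Z/2\), and \(\K^0(N)\) has rank~\(2\). By the K\"unneth formula, \(\K^1(N\times N)\) is finite and contains
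\[
\K^0(N)\otimes\K^1(N)\ \oplus\ \K^1(N)\otimes\K^0(N)\supseteq(\Z/2)^4.
\]

The compactly supported cohomology of~\(TN\) is \(H^*(N)\cdot U\), where \(U\) is the Thom class in degree~\(6\). The third differential in the spectral sequence is \(\beta\circ\Sq^2\) composed with reduction modulo~\(2\) (see~\cite{AH}). It maps \(U\) to \(\beta w_2(N)\cdot U\) and thus kills the only group of odd degree. So \(\K^1(TN)=0\). The even part of the limit term consists of two infinite cyclic groups and one group of order at most~\(2\). Hence the torsion subgroup of \(\K^0(TN)\) has order at most~\(2\). The K\"unneth formula gives
\[
\K^1(TN\times TN)\cong\Tor\bigl(\K^0(TN),\K^0(TN)\bigr),
\]
which has at most two elements.
\end{proof}

\begin{theorem}
\label{the:first}
There are finite connected \(T_0\)-spaces \(X\) and~\(Y\) that are derived equivalent over every commutative ring, such that \(\Boot(X)\) and \(\Boot(Y)\) are not equivalent as triangulated categories.
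\end{theorem}

\begin{proof}
Take \(N\) from Lemma~\ref{lem:six} and \(p,q\) from Proposition~\ref{pro:leading}. Let \(X\defeq X_{p,q}\) and \(Y\defeq Y_{p,q}\). Since \(N\) is connected and oriented, these spaces are derived equivalent over every commutative ring by Proposition~\ref{pro:flip}.

Let \(\delta(W)\defeq\dim\bigl(\K^1(W)\otimes\F_2\bigr)\). Lemma~\ref{lem:E}, the K\"unneth formula and Bott periodicity give
\[
\delta(\R^4\times E_2\times E_2)=\delta(TN\times TN)\le1.
\]
The bundle \(TN\oplus TN\cong TN\otimes\C\) is complex, so that the Thom isomorphism applies to it. Hence
\[
\delta(\R^4\times E_3\times N)=\delta(N\times N)\ge4.
\]
Here we use that, for a finite Abelian group~\(G\), the group \(G\otimes\F_2\) has the same dimension as the subgroup of elements of order at most~\(2\). By Proposition~\ref{pro:leading}, the groups \(\K^1(\Omega_4(X))\) and \(\K^1(\Omega_4(Y))\) are not isomorphic. Corollary~\ref{cor:invariant} finishes the proof.
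\end{proof}

In particular, no exact equivalence between \(\KKcat(X)\) and \(\KKcat(Y)\), or between triangulated subcategories of them, can identify the two bootstrap categories. So this derived equivalence has no counterpart of the kind constructed in~\cite{Hashimoto}.

\subsection{Equivalences that come from Bott periodicity}

\begin{theorem}
\label{the:second}
There are finite connected \(T_0\)-spaces \(X\) and~\(Y\) that are not derived equivalent over any non-zero commutative ring, such that \(\Boot(X)\) and \(\Boot(Y)\) are equivalent as triangulated categories.
\end{theorem}

\begin{proof}
Let \(N\defeq\pt\sqcup S^2\), take \(p,q\) from Proposition~\ref{pro:leading}, and let \(X\defeq X_{p,q}\) and \(Y\defeq Y_{p,q}\). Then \(\Boot(X)\simeq\Boot(Y)\) by Proposition~\ref{pro:flip} and Theorem~\ref{the:rigid}.

Let \(\Lambda\) be a field and let \(\delta(W)\defeq\dim H^4_\cpt(W;\Lambda)\). For a manifold~\(W\), the number \(\delta(\R^4\times W)=\dim H^0_\cpt(W;\Lambda)\) counts the compact components of~\(W\). By Lemma~\ref{lem:E}, we may replace \(E_2\) by \(\pt\sqcup TS^2\) and \(E_3\) by \(\pt\sqcup(TS^2\oplus TS^2)\). Thus
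\[
\delta(\R^4\times E_2\times E_2)=1,\qquad
\delta(\R^4\times E_3\times N)=2.
\]
Proposition~\ref{pro:leading} and Corollary~\ref{cor:invariant} show that \(X\) and~\(Y\) are not derived equivalent over~\(\Lambda\).

A derived equivalence over an arbitrary non-zero commutative ring~\(\Lambda\) gives a \(\Lambda\)-equivalence by Theorem~\ref{the:rigid}. Extending scalars, we would get an equivalence over a residue field of~\(\Lambda\). We have just excluded this.
\end{proof}

\begin{corollary}
For each \(n\ge1\), there are \(n\) finite \(T_0\)-spaces that are derived equivalent over every commutative ring and have pairwise inequivalent bootstrap categories. There are also \(n\) finite \(T_0\)-spaces with equivalent bootstrap categories, no two of which are derived equivalent over any field.
\end{corollary}

\begin{proof}
Take \(X\) and~\(Y\) from the proof of Theorem~\ref{the:first} or~\ref{the:second}, respectively. For \(j=1,\dotsc,n\), form the disjoint union of \(j\)~copies of~\(X\) and \(n-j\) copies of~\(Y\). The relation of \(R\)-equivalence is compatible with disjoint unions. The invariant \(\delta\circ\Omega_4\) is additive and separates \(X\) from~\(Y\), so that it takes \(n\) different values.
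\end{proof}

\section{Outlook}
\label{sec:outlook}

Theorem~\ref{the:rigid} shows that the relation between finite spaces that governs their bootstrap categories is Morita equivalence over~\(\KU\). Our examples exhibit two ways in which it differs from derived equivalence: a cohomological orientation need not be a \(\K\)-orientation, and an even shift is invisible to~\(\KU\). We do not know the least number of points for which either phenomenon occurs.

The obstruction in Theorem~\ref{the:first} is \(2\)-primary. This cannot be changed by choosing another manifold, because every oriented manifold is orientable for \(\KU[1/2]\). We do not know whether spaces that are derived equivalent over~\(\Z\) always have equivalent bootstrap categories after inverting~\(2\).

Finally, our rigidity theorem uses that the bootstrap category is generated by the objects \(i_x\C\). It says nothing about hypothetical equivalences \(\KKcat(X)\simeq\KKcat(Y)\) that do not preserve the bootstrap categories. To exclude these as well, one would need a description of \(\Boot(X)\) in terms of the triangulated category \(\KKcat(X)\) alone.

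\begin{thebibliography}{99}

\bibitem{AH}
M.~F.~Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962), 25--45.

\bibitem{Barden}
D.~Barden, \emph{Simply connected five-manifolds}, Ann. of Math. (2) \textbf{82} (1965), 365--385.

\bibitem{Bentmann}
R.~Bentmann, \emph{Homotopy-theoretic E-theory and \(n\)-order}, J. Homotopy Relat. Struct. \textbf{9} (2014), 455--463; arXiv:1302.6924.

\bibitem{BK}
R.~Bentmann and M.~K\"ohler, \emph{Universal coefficient theorems for \(\Cst\)-algebras over finite topological spaces}, arXiv:1101.5702.

\bibitem{Bunke}
U.~Bunke, \emph{\(E\)-theory of \(X\)-\(\Cst\)-algebras and functor formalisms}, arXiv:2605.19863.

\bibitem{DM}
M.~Dadarlat and R.~Meyer, \emph{E-theory for \(\Cst\)-algebras over topological spaces}, J. Funct. Anal. \textbf{263} (2012), 216--247.

\bibitem{Gabe}
J.~Gabe, \emph{Classification of \(\mathcal O_\infty\)-stable \(\Cst\)-algebras}, Mem. Amer. Math. Soc. \textbf{293} (2024), no.~1461.

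\bibitem{GS}
M.~Groth and J.~\v S\v tov\'\i\v cek, \emph{Tilting theory for trees via stable homotopy theory}, J. Pure Appl. Algebra \textbf{220} (2016), 2324--2363.

\bibitem{Hashimoto}
N.~Hashimoto, \emph{Equivalence of categories of bivariant K-theory for \(\Cst\)-algebras over topological spaces via reflection functors}, arXiv:2608.22317.

\bibitem{Kirchberg}
E.~Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren}, in: \(\Cst\)-algebras (M\"unster, 1999), Springer, Berlin, 2000, 92--141.

\bibitem{Ladkani:universal}
S.~Ladkani, \emph{Universal derived equivalences of posets}, arXiv:0705.0946.

\bibitem{Ladkani:triangular}
S.~Ladkani, \emph{Derived equivalences of triangular matrix rings arising from extensions of tilting modules}, Algebr. Represent. Theory \textbf{14} (2011), 57--74.

\bibitem{Lurie}
J.~Lurie, \emph{Higher Algebra}, 2017.

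\bibitem{MN:bootstrap}
R.~Meyer and R.~Nest, \emph{\(\Cst\)-algebras over topological spaces: the bootstrap class}, M\"unster J. Math. \textbf{2} (2009), 215--252.

\bibitem{MN:filtrated}
R.~Meyer and R.~Nest, \emph{\(\Cst\)-algebras over topological spaces: filtrated K-theory}, Canad. J. Math. \textbf{64} (2012), 368--408.

\bibitem{Orlov}
D.~Orlov, \emph{Derived categories of coherent sheaves and equivalences between them}, Russian Math. Surveys \textbf{58} (2003), 511--591.

\bibitem{Schwede}
S.~Schwede, \emph{The stable homotopy category is rigid}, Ann. of Math. (2) \textbf{166} (2007), 837--863.

\bibitem{SS}
S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of modules}, Topology \textbf{42} (2003), 103--153.

\end{thebibliography}

\end{document}
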